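# An elementary proof of the invariance of tangle Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petkova and Vértesi defined tangle Floer homology combinatorially and proved its invariance with holomorphic curves. We give a short combinatorial proof of invariance, of the pairing theorem, and of the relation to knot Floer homology, with absolute bigradings. The tangle complex is a direct summand of a toroidal grid complex with extra marks. The homotopies we need then follow by differentiation and division from the formula for the square of the grid differential.

## 1. Introduction

We work over $\mathbb F=\mathbb F_2$. Tangles are oriented, and $|T|$ is the number of components of $T$. As in the precise statements of [PV], a tangle in $I\times S^2$ avoids a fixed framed arc joining the boundary spheres, and so do its isotopies. Thus it is a tangle in $I\times D^2$. In the bigrading $(M,A)$, put
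$$V=\mathbb F_{(0,0)}\oplus\mathbb F_{(-1,-1)},\qquad W=\mathbb F_{(0,0)}\oplus\mathbb F_{(-1,0)}.$$

To a diagram $D$ of $T$ with $k(D)$ markings of type $X$, Petkova and Vértesi attach a structure $\widetilde{CT}(D)$. It has type $DA$ for a tangle in $I\times S^2$ and type $A$ or $D$ for a tangle in $D^3$. For a link it is a chain complex. Section 3 recalls it and defines a hat version $\widehat{CT}(D)$, as one does in grid homology. We prove Theorems 1.1–1.3 of [PV] in the following form.

**Theorem.** *The following equivalences are bigraded homotopy equivalences of the appropriate type.*

*(a) We have $\widetilde{CT}(D)\simeq\widehat{CT}(D)\otimes V^{\otimes(k(D)-|T|)}$. The equivalence class $\widehat{CT}(T)$ of $\widehat{CT}(D)$ depends only on the isotopy class of $T$.*

*(b) For composable tangles,*
$$\widehat{CT}(T_1)\,\widetilde\otimes\,\widehat{CT}(T_2)\simeq\widehat{CT}(T_1\circ T_2)\otimes V^{\otimes(|T_1|+|T_2|-|T_1\circ T_2|)}.$$

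*(c) For a link $L$, we have $\widehat{CT}(L)\simeq\widehat{HFK}(L)\otimes W$, with the Alexander grading on the right lowered by $|L|/2$.*

In (c) we use the normalizations of [OSS]; the shift also appears in [PV, Theorem 6.1]. By Lemma 6 below, the formula in (a) determines $\widehat{CT}$. So it agrees with the modules $\widehat{CFDTA}$, $\widehat{CFTA}$ and $\widehat{CFDT}$ of [PV], which satisfy the same formula. We do not treat the separate, ungraded extension in [PV] to other 3-manifolds, or the minus version, whose invariance is left open there.

**Previous proofs.** The original proof occupies Sections 7–12 of [PV]. It develops Heegaard moves, moduli spaces and gradings for tangles on top of bordered Floer theory [LOT1, LOT2]. Only Reidemeister II and III are treated combinatorially. Homan's thesis [H] gives a combinatorial proof. It adapts the commutation and stabilization arguments of grid homology, adds a "stretch" move, and extends these arguments to type $D$ and $DA$ structures. I could not consult the thesis, and describe it from my recollection of its abstract.

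**What is new.** The contribution is the proof, which has four simplifications.

1. The whole tangle complex sits in one toroidal grid. Even moving a cup or cap to another piece of the decomposition reduces to grid moves.
2. Commutation invariance follows formally from identity (1) below. The usual case analysis of juxtaposed rectangles, pentagons and hexagons disappears.
3. One short lemma drives both stabilization and the insertion of trivial tangles.
4. Every move is realized by strict maps of dg bimodules. No higher $A_\infty$ terms are constructed for any move.

The pentagon map and the operators $H_v$ come from [MOST]. Lemma 2 is a variant of [OSS, §5.2]. Differentiating the differential is a device used in [Z]. Section 5 is a form of Koszul duality for strands algebras, as in [LOT3].

We take only definitions from [PV]. The outside inputs are identity (1), the standard moves on sliced tangle diagrams, and general homological algebra. Part (c) also uses the grid description of $\widehat{HFK}$.

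## 2. Two lemmas on marked grids

A *marked grid* is a torus with equally many horizontal and vertical circles, and finitely many *marks* off the circles. Its rows and columns may contain any number of marks. Each mark is also a polynomial variable. The *weight* $w$ of a region is the product of the marks in it. To *block* a mark is to set it to zero.

A *grid state* is a set of intersection points, one on each circle. A rectangle goes from $x$ to $y$ if its SW and NE corners belong to $x$, and replacing them by the other two corners gives $y$. It is *empty* if its interior misses $x$. Put
$$dx=\sum_y\ \sum_{\text{empty } r\colon x\to y}w(r)\,y .$$
Then
$$d^2=\omega\cdot\mathrm{id},\qquad \omega=\sum_{\text{rows and columns }\rho}w(\rho).\tag{1}$$
Indeed, consecutive pairs of empty rectangles cancel in twos with the same total domain, except that each row and each column occurs once from $x$ to itself [MOST, §2.2]. For a mark $v$, put $H_v=\partial d/\partial v$. Differentiating (1) gives
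$$[d,H_v]=\partial\omega/\partial v.\tag{2}$$
These notions are preserved by a half-turn and by reflection in the diagonal.

Let $a,b$ be generic points of a horizontal circle $\alpha$. Write $[s,t]$ for the arc of $\alpha$ running rightwards from $s$ to $t$. Suppose that the two rows next to $\alpha$ both contain marks, that the upper marks lie over $[a,b]$, and that the lower marks lie under $[b,a]$. Move all these marks vertically across $\alpha$. This gives a new grid with weight $w'$, operator $d'$, and the same $\omega$.

Write $x_\alpha$ for the point of $x$ on $\alpha$. If $r\colon x\to y$ has a side through $a$, cut $r$ vertically at $a$. Let $p(r)$ be the $w$-weight of the half containing $x_\alpha$, times the $w'$-weight of the half containing $y_\alpha$. Define $Px=\sum p(r)y$, summed over such empty rectangles. Define $Q$ from the new grid to the old one in the same way, using $b$.

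**Lemma 1.** *$P$ and $Q$ are mutually inverse homotopy equivalences.*

*Proof.* Let $\mu[s,t]$ and $\nu[s,t]$ be the products of the upper and lower marks along $[s,t]$. Let $\mu,\nu$ be the full products, and put $\lambda=\mu+\nu$. Define diagonal operators $g,g'$ by the factors
$$g(x)=\nu[a,x_\alpha]\,\mu[x_\alpha,a],\qquad g'(x)=\mu[b,x_\alpha]\,\nu[x_\alpha,b].$$
The product $g'(x)g(x)$ is $\mu$ if $x_\alpha\in[a,b]$, and $\nu$ otherwise.

For a rectangle $r\colon x\to y$, compare $g(x)w'(r)$ with $w(r)g(y)$. They agree if $r$ has no side on $\alpha$. If it has a side $[s,t]$, then up to order and a common factor they are
$$\nu[a,s]\,\mu[s,a]\,\nu[s,t]\qquad\text{and}\qquad\mu[s,t]\,\nu[a,t]\,\mu[t,a].$$
So they agree if $a\notin[s,t]$, and they are $\nu p(r)$ and $\mu p(r)$ if $a\in[s,t]$. Hence
$$d'g+gd=\lambda P,\qquad\text{and symmetrically}\qquad dg'+g'd'=\lambda Q.$$
Since $d^2=d'^2=\omega$ and $\lambda$ is not a zero divisor, $P$ and $Q$ are chain maps. It follows that $[d,g'P]=\lambda QP$.

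Let $K$ be the part of $d$ counting rectangles with a side through $a$. Add auxiliary marks $v^\pm$ just above and below $a$. At $v^\pm=1$ we have $K=H_{v^+}+H_{v^-}$, so (2) gives $[d,K]=\lambda$.

For a rectangle counted by $K$,
$$\mu\, g'(y)p(r)\equiv g'(y)g(y)w(r)\equiv\mu\, w(r)\pmod\lambda .$$
As $\mu$ and $\lambda$ are coprime, $\lambda$ divides $g'P+K$. Therefore
$$\Big[d,\ \frac{g'P+K}{\lambda}\Big]=QP+1.$$
The argument for $PQ$ is symmetric. ∎

**Lemma 2.** *Block some marks, so that $\omega=0$. Around an intersection point $c$, suppose that the NW square contains an unblocked mark $u$, the NE square contains a blocked mark $v$, and the SE square contains a blocked mark. Suppose also that $\partial\omega/\partial v$ becomes $u$ after blocking. Then killing $u$ and all states not containing $c$ is a quasi-isomorphism onto a quotient complex.*

*Proof.* Let $E$ be the kernel. A rectangle that creates $c$ covers the NW or SE square, so $E$ is a subcomplex.

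A rectangle $x\to y$ counted by $H_v$ covers the NE square but not the SE square. Either $c$ is its SW corner, so that $c\in x$, or $c$ is interior to its bottom side, so that it covers $u$. In both cases $c\notin y$. Hence $H_v(E)\subset uE$, and by (2) the operator $H_v/u$ contracts $E$. ∎

## 3. The bimodules

### 3.1. Diagrams and their grids

Take vertical lines $\ell_0,\dots,\ell_h$, with $h\ge3$ odd. *Slab $i$* lies between $\ell_{i-1}$ and $\ell_i$. A *diagram* $D$ is an oriented polygonal tangle with vertices on these lines and straight edges joining consecutive lines. Vertices on $\ell_0$ and $\ell_h$ have one edge. The other, *inner*, vertices have two. A double edge stands for a small circle.

In odd slabs the edge of larger slope passes over, and in even slabs it passes under. An edge has type $O$ if it points right in an odd slab or left in an even slab. Otherwise it has type $X$. Types alternate along the tangle.

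A slab is *trivial* if its edges match all vertices on its two sides in order. We require slab 1 to be trivial; it will carry the algebra. Slabs $2,\dots,h$ are the mirror-shadows (even) and shadows (odd) of [PV]. The number $k(D)$ counts their $X$ edges, or equally their $O$ edges.

The *slots* of a line are the intervals into which its vertices cut it. A *picture* in a slab is a partial bijection from left slots to right slots, drawn with straight *strands*. A *state* $x=(x_1,\dots,x_h)$ consists of one picture per slab, such that each slot on an inner line is used exactly once.

Divide a square into vertical strips $0,2,\dots,h-1$ from left to right, and horizontal strips $1,3,\dots,h$ from bottom to top. Identify opposite sides. Call the circles bounding the strips *seams*; the sides of the square give the two *outer* seams.

Along strip $i$, draw one circle for each slot of $\ell_i$. Order them increasingly if $i\equiv1,2\pmod 4$, and decreasingly otherwise. Each vertex now corresponds to a row or column. *Block $i$* is the intersection of strips $i-1$ and $i$, so the blocks form a staircase from SW to NE.

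Edges of slab $i$ become marks in block $i$, and strands become intersection points. Two of them with distinct endpoints are in SW–NE position exactly when they cross, for odd $i$, or do not cross, for even $i$.

Add further marks, called *walls*, at all intersections of two seams. Also put a wall where the row or column of each endpoint of the tangle meets an outer seam. After fixing the used slots of $\ell_0$ and $\ell_h$, and deleting the circles of the unused ones, we have a marked grid. The states of $D$ are the grid states contained in the staircase.

A rectangle without walls cannot cross both a horizontal and a vertical seam, so it lies in a strip. It therefore preserves the number of points in each intersection of two strips. Thus, **once the walls are blocked, the states of $D$ span a direct summand of the grid complex.**

Let $C(D)$ be the sum of these summands over all choices of end slots. A wall-free rectangle of $C(D)$ in strip $0$ or $h$ stays in one block. So $d$ counts exactly the empty rectangles in the inner strips, which form the plumbing of annuli in [PV, §4]. By (1), $d^2=\sum ee'$, summed over inner vertices with edges $e,e'$. Blocking all edges gives a complex $\widetilde C(D)$.

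### 3.2. Algebra actions

Let $f$ be a picture in an odd slab, and let $a$ be a picture in a trivial slab placed on its right. Prolong the edges through that slab. Put $fa=0$ if the ends do not match or two strands cross twice. Otherwise $fa$ is the composite picture, with a factor $e$ whenever a strand crosses a prolonged edge $e$ twice. Left products are defined likewise.

These products are associative, since the exponent of $e$ is half the number of crossings with $e$ lost in straightening. Counting rectangles inside an odd block amounts to smoothing one crossing and straightening by the same rules. Hence that part of $d$ obeys the Leibniz rule.

In particular, the pictures in a trivial slab with edges $u_1,\dots,u_n$ form a dg algebra $\mathcal B$, free over $\mathbb F[u_1,\dots,u_n]$. On $f$, the element $u_j$ acts as the product of the edges of its slab at the $j$th vertex. The algebra of the tilde and hat theories is $\mathcal A=\mathcal B/(u_1,\dots,u_n)$. We suppress the boundary points from the notation.

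**Lemma 3.** *Let an odd slab with picture $f$ be followed by an even slab with picture $y$. The rectangles in their common strip that are not inside the odd block contribute $\sum_{y'}fa_{y,y'}\otimes y'$ to $d(f\otimes y)$. The coefficients $a_{y,y'}$ lie in $\mathcal B$, with the edges of the even slab adjoined, and do not depend on $f$ or its slab. The mirror statement also holds.*

*Proof.* Such a rectangle runs between the circles of two slots $p<q$. Its part in the even block is determined by $y,p,q$.

If $f$ uses neither slot, the rectangle misses the odd block or traverses it. Traversing requires that $y$ use all slots between $p$ and $q$, and contributes the product of the intervening $u_j$.

Otherwise, let $a$ be the picture that moves the ends of $f$ by the transposition $(p\,q)$. The rectangle meets the odd block in one half-strip for each moving strand. A strand or edge is represented in this half-strip exactly when it crosses the moving strand and ends between $p$ and $q$. This means that it is crossed twice in $fa$. So emptiness and weight agree with the rule for $fa$. If two moving strands already cross, the rectangle is inside the odd block, and $fa=0$ as required. ∎

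Left and right products commute. By Lemma 3, the actions on the first and last slabs therefore satisfy the Leibniz rule in $C(D)$. In particular $\widetilde C(D)$ is a dg bimodule.

As a left module, $\widetilde C(D)=\mathcal A\otimes\widetilde{CT}(D)$, where the tensor product is over the idempotents and $\widetilde{CT}(D)$ is spanned by the tuples $y=(x_2,\dots,x_h)$. The type $DA$ structure of [PV] is
$$\delta^1_1(y)=d(1\otimes y),\qquad\delta^1_2(y,a)=1\otimes ya.$$
Let $D_1D_2$ be the concatenation, with the first slab of $D_2$ omitted. Lemma 3 also gives
$$\widetilde C(D_1D_2)=\widetilde C(D_1)\otimes_{\mathcal A}\widetilde C(D_2).\tag{3}$$

For a blocked edge $e$, let $\phi_e(x)$ count the points of $x$ in the block of $e$ that lie SW or NE of $e$.

**Lemma 4.** *A rectangle counted by $d$ never decreases $\phi_e$. It increases $\phi_e$ if it is not contained in a block and runs between two circles of its strip that enclose $e$.*

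*Proof.* In all other cases $\phi_e$ is unchanged, since the rectangle misses $e$. In the stated case the rectangle cannot traverse the block of $e$. It meets that block in one or two half-strips missing $e$. Each moving point there passes from NW or SE of $e$ to SW or NE of $e$. ∎

Suppose the outer slabs and all $X$ edges are blocked, as are the edges of slab 2. Consider a rectangle contributing to $\delta^1_1$. If it leaves a block, it increases $\sum\phi_e$, summed over blocked edges outside slab 1. Otherwise it preserves that sum and lowers the number of SW–NE pairs of points in its block. So all sufficiently long iterates of $\delta^1_1$ vanish. We call such a structure *bounded*.

**Closed ends.** At an end without endpoints, $\mathcal A=\mathbb F\times\mathbb F$. Take the summand in which the slot at that end is unused. Adding three edgeless slabs on the left, or one on the right, to a closed-off even slab gives exactly the self-glued grid of [PV, §4]. Thus the type $A$ and type $D$ modules and the link complex are such summands. It suffices to treat bimodules.

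### 3.3. Gradings

Fix $Z\in\{O,X\}$, and let $Z_i$ be the set of $Z$ edges in slab $i$. Give strands sign $+1$ and $Z$ edges sign $-1$, and count pairs with the product of their signs. Let $c_i$ be the signed number of crossing pairs in $x_i\cup Z_i$. The gradings of [PV, §3] are
$$M_Z(x)=\sum_{i\text{ odd}}c_i-\sum_{i\text{ even}}(c_i+|Z_i|),\qquad M=M_O,\qquad A=\tfrac12\big(M_O-M_X-k(D)\big).$$
A variable of type $Z$ lowers $M_Z$ by 2 and preserves the other of $M_O,M_X$. The algebra is graded as a single odd slab with $k=0$. Products and (3) visibly respect the gradings.

Let $Z^+$ consist of the $Z$ marks and the walls at the NE corners of blocks $1,3,\dots,h-2$, all with sign $-1$. Each inner seam contains one of these walls. For any grid state $x$, let $J_Z(x)$ be the signed number of SW–NE pairs in $x\cup Z^+$, computed in the square.

**Lemma 5.** *On states of $D$, the difference $J_Z-M_Z$ depends only on $h$ and $|x_1|-|Z_1|$. If an empty rectangle $r\colon x\to y$ lies in an inner strip, or in two adjacent parallel inner strips, then*
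$$J_Z(x)-J_Z(y)=1-2|r\cap Z^+|.\tag{4}$$

*Proof.* Put $\sigma_i=|x_i|-|Z_i|$. Across an inner strip $i$ the signs alternate $+,-,\dots,+$. So $\sigma_i+\sigma_{i+1}=1$, and $\sigma_1$ determines all $\sigma_i$.

The signed number of all pairs in block $i$ is $\tau_i=\binom{\sigma_i}{2}-|Z_i|$. This block contributes $c_i$ to $J_Z$ if $i$ is odd, and $\tau_i-c_i$ if $i$ is even.

Pair each element of block $i$ with all later elements across strip $i$. By alternation the signed count is $-|Z_i|$. So pairs between blocks $i$ and $i+1$ contribute $-|Z_i|-\tau_i=-\binom{\sigma_i}{2}$. The remaining contributions involve distant blocks or walls, and depend only on the $\sigma_i$. This proves the first claim.

For any rectangle inside the square, $J_Z(x)-J_Z(y)$ is $1$ plus twice the sum of the signs in its interior. If $r$ wraps around, apply this to the complementary rectangle $y\to x$ in the same annulus. The signs inside that annulus sum to $-1$, which gives (4). ∎

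In particular, $d$ lowers $M$ by one and preserves $A$.

### 3.4. The hat version

For dg bimodules, $\simeq$ means isomorphism in the bigraded derived category. We use semifree resolutions as in [Ke].

**Lemma 6.** *(i) If two bounded type $DA$ structures as above have equivalent dg bimodules, they are homotopy equivalent.*

*(ii) If $C,C'$ have finite-dimensional homology and $C\otimes V\simeq C'\otimes V$, then $C\simeq C'$.*

*Proof.* (i) Choose a semifree bimodule with quasi-isomorphisms to both. It too comes from a $DA$ structure. Each mapping cone is acyclic and semifree as a left module, so it has a left-linear contraction $\eta$ respecting idempotents. As a $DA$ morphism, $\eta$ has differential $1+\xi$, where $\xi$ is closed and has one algebra input. The series $\sum\xi^j$ is finite on each sequence of inputs, and $\eta\sum\xi^j$ contracts the cone.

(ii) For an endomorphism $f$ of $C$, the composite $\operatorname{holim}_fC\to C\to\operatorname{hocolim}_fC$ is a quasi-isomorphism, by Fitting's lemma for $H(C)$. So $C$ has a summand whose homology is the eventual image of $H(f)$. If $C$ is indecomposable, $H(f)$ is therefore invertible or nilpotent. Thus $f$ or $1-f$ is invertible, and $\operatorname{End}(C)$ is local.

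By induction on dimension, every object with finite-dimensional homology is a finite sum of indecomposables. Such decompositions are unique when the endomorphism rings are local [Kr]. Hence isomorphism classes embed in a free $\mathbb Z[t^{\pm1}]$-module, where $t$ shifts the bigrading by $(-1,-1)$. Tensoring with $V$ is multiplication by $1+t$, which is injective. ∎

Define $\widehat C(D)=\mathcal A\otimes\widehat{CT}(D)$ by blocking slab 1, all $X$ edges, and one further $O$ edge on each component. On an arc, choose its last edge outside slab 1, which has type $O$. Then slabs $2$ and $h$ are entirely blocked, so $\widehat{CT}(D)$ is a bounded $DA$ structure.

Block the remaining $k(D)-|T|$ variables one at a time. Each time, choose an unblocked $u$ for which the next $O$ edge along the tangle is blocked, and let $v$ be the $X$ edge between them. By (2), $[d,H_v]=u$. Differentiating the Leibniz rule shows that $H_v$ is a bimodule map. So at each step $C/u\simeq\operatorname{Cone}(u)\simeq C\otimes V$, and
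$$\widetilde C(D)\simeq\widehat C(D)\otimes V^{\otimes(k(D)-|T|)}.\tag{5}$$
Thus $\widehat C(D)$ has finite-dimensional homology. By Lemma 6(ii), it is independent of the chosen edges. By the same lemma, a change $D\to D'$ that keeps the number of components preserves $\widehat C$ provided that
$$\widetilde C(D')\simeq\widetilde C(D)\otimes V^{\otimes(k(D')-k(D))}.\tag{6}$$

## 4. Three local moves

Fix $i$ with $3\le i\le h-3$. Order the vertices of $\ell_{i-1}\cup\ell_{i+1}$ cyclically, up one line and down the other. The *chord* of a vertex on $\ell_i$ joins its two neighbours. Chords with a common endpoint count as non-crossing.

- **Exchange.** Swap two consecutive vertices of $\ell_i$ whose chords do not cross.
- **Flip.** The seam between strips $i-1$ and $i+1$ adjoins the same end, top or bottom, of $\ell_{i-1}$ and $\ell_{i+1}$. If the vertex at that end of $\ell_{i+1}$ has both neighbours on $\ell_i$, move it to that end of $\ell_{i-1}$.
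- **Stabilization.** Replace an edge meeting $\ell_i$ by a path of three edges in the same slab. In the grid, its square is split by two new circles meeting at $c$, and the three marks lie NW, NE and SE of $c$.

**Proposition 7.** *These moves satisfy (6).*

*Proof.* An exchange is a move as in Lemma 1, after reflecting if necessary. So is a flip. There $\alpha$ separates the row of the moving vertex from the row containing the seam. We take $a,b$ in strip $i$, on either side of the two marks of that vertex.

Block all marks. We claim that $P$ and $Q$ take states of one diagram to states of the other, using only rectangles in strips $i-1,i,i+1$. For an exchange this holds because the rectangles contain no walls.

For a flip it is clear for rectangles inside strip $i$. If the half containing $x_\alpha$ crosses a vertical seam, it crosses no horizontal seam of the old grid. Then the rectangle extends from $\alpha$ into strip $i+1$ only. If the other half crosses a vertical seam, the rectangle likewise extends into strip $i-1$ only. These cases exclude each other. In each, the point on the side that leaves strip $i$ keeps its horizontal strip, and the other point ends in block $i$ or $i+1$. This proves the claim for $P$, and $Q$ is symmetric.

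Thus $P$ and $Q$ restrict to inverse homotopy equivalences of the summands $\widetilde C$. Their rectangles miss blocks $1$ and $h$, so they commute with both actions.

To find the degree of $P$, let $z^+$ and $z^-$ be the marks of $Z^+$ just above and below $\alpha$. The move reverses the vertical order of $z^+,y_\alpha,z^-$. It changes $J_Z(y)$ by $-1$ if they occur in this cyclic order from left to right, and by $+1$ otherwise. In the first case $g(y)$ contains neither of $z^\pm$, and in the second it contains exactly one. Give all marks of $Z^+$ degree $-2$. Then $g$ has degree $-1$, and $\mu,\nu$ have degree $-2$. Since $w(r)g(y)$ equals $\mu p(r)$ or $\nu p(r)$, Lemma 5 shows that $P$ has degree zero.

For a stabilization, block every edge of $D'$ except the NW mark $u$, and call the result $C_u$. Lemma 2 applies. A rectangle between states containing $c$ covers all three new marks or none of them. So the quotient is $\widetilde C(D)$, with $u$ acting as zero. The quotient map commutes with both actions. Hence $\widetilde C(D')=C_u/u\simeq\operatorname{Cone}(u)$ is equivalent to two copies of $\widetilde C(D)$.

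Adding $c$ and the new marks preserves $J_Z$ when $Z$ is the type of $u$, and lowers it by one for the other type. So the two copies are shifted in $(M_O,M_X)$ by
$$(0,-1)\quad\text{and}\quad(-1,0).\tag{7}$$
As $k$ increases by one, these are the $(M,A)$ degrees of $V$. ∎

## 5. Padding

**Proposition 8.** *Adding two trivial slabs at either end of a diagram satisfies (6).*

*Proof.* We treat the right end; the argument at the left is its mirror image. Let the new even slab have edges $v_1,\dots,v_n$, and the new odd slab edges $u_1,\dots,u_n$. Let $Y$ be $C(D')$ with everything except the $u_j$ blocked. It is a dg $(\mathcal A,\mathcal B)$-bimodule with $Y/(u)=\widetilde C(D')$. Define a bimodule map
$$\epsilon\colon Y\to\widetilde C(D),\qquad \epsilon(x\otimes z\otimes b)=\begin{cases}xb&\text{if all strands of }z\text{ are horizontal},\\0&\text{otherwise.}\end{cases}$$
The $u_j$ act as zero on the target.

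*Step 1: $\epsilon$ is a chain map.* Rectangles missing the block of $z$ are handled by the Leibniz rule. A rectangle traversing any of the last three blocks covers a mark and contributes zero to $\epsilon d$.

The remaining contributions arise when $z$ has exactly one slanted strand, say from slot $p$ to slot $q$. It can be made horizontal by moving either end. Both half-strips in its block lie off the diagonal, so they contain no marks or points. By the proof of Lemma 3, the two contributions are $(xa)b$ and $x(ab)$, where $a$ moves one strand from $q$ to $p$. They cancel.

*Step 2: $\epsilon$ is a quasi-isomorphism.* Filter both sides by $\sum\phi_e(x)$, summed over the last slab of $D$. By Lemma 4, the associated graded of $Y$ is
$$\bigoplus_{S,S'}\operatorname{gr}\widetilde C(D)_S\otimes E_{S,S'}.$$
Here $S$ and $S'$ are the sets of right ends of $x$ and $b$, so $|S|=|S'|$. The complex $E_{S,S'}$ is generated by the pairs $(z,b)$ and counts rectangles in their common strip.

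Multiplication by a non-idempotent picture raises the filtration. So it suffices to show that $E_{S,S'}$ is acyclic for $S\ne S'$, and that the constant coefficient of the horizontal state is a quasi-isomorphism $E_{S,S}\to\mathbb F$.

Draw the strip horizontally, with circles $0,\dots,n$ from bottom to top. Its marks occur from left to right in the cyclic order $u_n,\dots,u_1,v_1,\dots,v_n$. Close it to a torus by adding a row with a blocked mark in every square. The case $n=0$ is trivial. For $n>0$, the number of vertical circles between $u_1$ and $v_1$ is $[0\in S']+[0\notin S]$.

- If there are none, $u_1$ and $v_1$ share a square. Then $u_1$ divides $H_{v_1}$, and $H_{v_1}/u_1$ is a contraction by (2).
- If there are two, the column between them contains only a mark $v$ of the added row. Then $H_v$ is a contraction by (2).
- If there is one, $S$ and $S'$ agree at slot $0$. Apply Lemma 2 where this circle meets circle $0$. The quotient is the same kind of complex with $n-1$ in place of $n$.

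Induction completes Step 2.

*Step 3: reduction modulo the $u_j$.* Let $C_u$ be $C(D)$ with only its last slab unblocked, and name those edges $u_1,\dots,u_n$. Then $d^2=\sum u_ju_l$, summed over pairs $j<l$ with a common left endpoint. Put $Y'=C_u\otimes\Lambda(\theta_1,\dots,\theta_n)$, with differential
$$d+\sum_j u_j\frac{\partial}{\partial\theta_j}+\sum u_j\theta_l,$$
where the last sum runs over the same pairs. Its square is $2\sum u_ju_l=0$. It is homogeneous if $\deg\theta_j=\deg u_j+(1,1)$ in $(M_O,M_X)$.

Killing all $u_j$ and $\theta_j$ gives a bimodule map $Y'\to\widetilde C(D)$. Filter by total degree in these variables; the filtration is finite in each bidegree. The associated graded is $\widetilde C(D)$ tensored with the Koszul resolution of $\mathbb F$. So this map is a quasi-isomorphism too.

Consequently some semifree $(\mathcal A,\mathcal B)$-bimodule maps quasi-isomorphically to both $Y$ and $Y'$, up to the grading shift of $\epsilon$. All three are free over $\mathbb F[u_1,\dots,u_n]$. By the five lemma, the maps remain quasi-isomorphisms when the variables are killed one at a time. Thus $\widetilde C(D')$ is equivalent to a shift of
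$$Y'/(u)=\widetilde C(D)\otimes\Lambda(\theta_1,\dots,\theta_n).$$
The shift is the degree of a horizontal $z$, to which each $v_j$ contributes $-1$ in the grading of its own type. Since $u_j$ has the opposite type, each $j$ contributes the pair of shifts (7). This proves (6). ∎

## 6. The moves generate isotopy

Write $D\sim D'$ if the diagrams are related by paddings, local moves, and their inverses. We pad freely, so the restriction on $i$ in Section 4 can be ignored.

A *tip* of a slab is a vertex with both edges in that slab. A slab is *plain* if its edges are pairwise disjoint.

**Proposition 9.** *Diagrams of isotopic tangles are related by $\sim$.*

*Proof. Step 1: spikes.* We may split any vertex of $\ell_i$ into consecutive vertices $v',v''$, in either order and each keeping one edge, and join both to a new vertex $t$ anywhere on $\ell_{i-1}$ or $\ell_{i+1}$.

Indeed, a stabilization produces one such *spike*. The chord of $t$ joins consecutive vertices, so exchanges move $t$ freely along its line. The chords of $v',v''$ share $t$, so these two can be exchanged. A flip moves $t$ to the other line. In particular, a tip can be *extended* by one slab in the direction in which it points.

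*Step 2: inserting plain slabs.* Let $D^{(i)}$ be obtained by cutting along $\ell_i$ and inserting two plain slabs. Each tip stays with its own slab. We show that $D^{(i)}\sim D^{(i-1)}$.

Given two orders on the edges of slab $i$, subdivide each edge into three, and use these orders on the two new lines. Call the result $D[\prec_1,\prec_2]$. Let $L$ order the edges by left endpoint and then by right endpoint, and let $R$ do the reverse. Break any remaining ties in the same way. Then
$$D^{(i)}\sim D[R,R]\sim D[R,L]\sim D[L,L]\sim D^{(i-1)}.$$
The outer equivalences extend tips twice. Each inner equivalence reorders a line whose chords are pairwise non-crossing, which can be done by exchanges. Since $D^{(h)}$ is a padding, $D\sim D^{(i)}$ for every $i$.

*Step 3: words.* The subdivisions $[R,R]$ and $[L,L]$ separate the tips of a slab from its crossings, and its right-pointing tips from its left-pointing ones. Inserting plain slabs and extending tips then puts each tip in a slab of its own.

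A slab without tips is a permutation. If it has crossings, write it as $\rho s$, where $s$ is an adjacent transposition performed last and $\rho$ has one crossing fewer. On three consecutive slabs, two exchanges give
$$(\rho s,1,1)\sim(\rho s,s,s)\sim(\rho,1,s).$$
So the slab can be split along any reduced expression.

These operations preserve the tangle. They turn $D$ into a word in cups, caps and crossings, separated by plain slabs. The word determines the diagram up to $\sim$. Indeed, the over-strand of a crossing determines the parity of its slab, a tip can be moved by one slab, and Step 2 adjusts all distances by even amounts.

*Step 4: relations.* By [FY, T], words for isotopic tangles are related by the following moves, taken with all orientations. We realize each of them.

- *Cancelling inverse crossings.* This is the exchange $(1,1)\sim(s,s)$.
- *The braid relation and commutation of distant crossings.* For crossings of the same kind, split one permutation in two ways. The other cases follow by cancelling inverse crossings.
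- *Commuting a cup or cap with a distant cup, cap or crossing.* Extend its tip through the slab of the other piece.
- *Cancelling a cup against a cap.* A spike on a straight strand creates either zigzag.
- *Absorbing a crossing of the two branches of a cup or cap.* Extend the tip with $v',v''$ in the reversed order.
- *Sliding a strand over or under a cup or cap.* Extend the tip with $t$ on the far side of the neighbouring strand. Extend it once more, and split the resulting two crossings as in Step 3. After cancelling inverse crossings, this gives the usual slide move.

In the last two cases both kinds of crossing occur, because the tip can start in a slab of either parity. ∎

## 7. Proof of the Theorem

**(a)** By Propositions 7–9, the class of $\widehat C(D)$ depends only on $T$. Lemma 6(i) turns this and (5) into $DA$ homotopy equivalences. The other types are the summands described in §3.2.

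**(b)** Boundedness makes $\widetilde C(D_2)$ and $\widehat C(D_2)$ semifree as left modules, so tensoring with them computes the derived tensor product. Substitute (5) into (3), use $k(D_1D_2)=k(D_1)+k(D_2)$, and cancel by Lemma 6(ii). This gives
$$\widehat C(D_1)\otimes_{\mathcal A}\widehat C(D_2)\simeq\widehat C(D_1D_2)\otimes V^{\otimes(|T_1|+|T_2|-|T_1\circ T_2|)}.$$
The left side is the dg bimodule of $\widehat{CT}(D_1)\boxtimes\widehat{CT}(D_2)$, which is bounded by Lemmas 3 and 4. For bounded structures, $\boxtimes$ is homotopy equivalent to $\widetilde\otimes$ [LOT2, §2.3]. Now apply Lemma 6(i).

**(c)** By (a) we may choose the diagram. Take $h=5$, let block 4 be a grid diagram of size $n$ for $L$, and leave the other slabs without edges.

This diagram represents $L$. To see it, put the rows at height $z=0$ and the columns at $z=1$. Contract row $j$ to $(0,j,0)$ and column $i$ to $(i,0,1)$. With horizontal coordinate $z$ and vertical coordinate $x+y$, the $X$ edges point right and smaller slopes pass over, as an even slab requires.

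In the summand with both end slots unused, a state has one fixed point in block 2 and $n+1$ points in block 4. Its rectangles are those of a toroidal grid of size $n+1$ that avoid the marks and the extra corner square. Put an $O$ and an $X$ in that square. We obtain the fully blocked grid complex of $L\sqcup U$, where $U$ is a split unknot. By [MOS] and [OSS, §8.4], its homology is
$$\widehat{HFK}(L\sqcup U)\otimes V^{\otimes(n-|L|)}\cong\widehat{HFK}(L)\otimes W\otimes V^{\otimes(n-|L|)}.$$

The grid Maslov function for $Z$ is one plus the signed number of SW–NE pairs. Since $\sigma_4=1$, the corner mark contributes $-1$, and block 4 contributes $\tau_4-c_4=M_Z$. So the Maslov gradings agree. The grid Alexander grading is
$$\tfrac12\big(M_O-M_X-(n-|L|)\big)=A+|L|/2.$$
Comparing with (5) and cancelling the factors of $V$ proves (c). ∎
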